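# Critical interactions of split binary solitons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bright-bright (BB) solitons of a binary Bose-Einstein condensate with one species in a linear optical lattice and the other in a nonlinear one. We determine when a pair whose components lie $n$ sites apart is energetically stable, working with the full Gross-Pitaevskii equations. For repulsive interspecies interaction the series of splitting transitions is finite: at any lattice depth, all families with large $n$ survive arbitrarily strong repulsion. In lattices of small depth $\epsilon$, the number of families that are destroyed is an explicit multiple of $\ln(1/\epsilon)$, up to a bounded error. For attractive interaction, and all but countably many atom numbers, the critical couplings converge to a finite value fixed by a linear eigenvalue problem. Under explicit conditions we also obtain the leading correction, which is proportional to the $2/3$ power of a tunneling amplitude.

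## I. Introduction

A linear optical lattice (LOL) subjects a condensate to a periodic potential, while a nonlinear optical lattice (NOL) modulates its scattering length. Both can pin bright solitons [1]. The stability of the pinned states has been analyzed perturbatively and numerically in Refs. [2,3].

In a mixture, the two species can be pinned at different sites. Splitting of two-component gap solitons in a LOL was studied in Refs. [4,5], binary modes of a NOL in Ref. [6], and oscillations of displaced components in Ref. [7]. Other separated states are known to be unstable. These include bound states of vector solitons without a lattice [8] and positive multibump states of a single species in a periodic potential [9].

Sekh, Pepe, Facchi, Pascazio and Salerno [10] considered a mixture with one species in a LOL and the other in a NOL. They sorted its solitons into families $BB_n$, whose components are $n$ sites apart. Using Gaussian trial functions and simulations for $n\le2$, they found successive transitions $n\to n+1$ under repulsion and a single jump to $BB_0$ under attraction. They also proposed using the critical couplings to measure scattering lengths. As far as we know, the existence of these families has not been proved, and the behavior of the critical couplings at large $n$ has remained open.

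Here we prove that every family exists at weak coupling, and we show that both sequences of transitions have a limit. Under repulsion only finitely many families are ever destroyed. For lattices of small depth $\epsilon$ their number is

$$
n_\epsilon+O(1),\qquad n_\epsilon=\frac1\pi\left(\frac1{|\gamma_1|N_1}+\frac1{|\gamma_2|N_2}\right)\ln\frac1\epsilon, \tag{1}
$$

where $\gamma_j$ are the intraspecies couplings and $N_j$ the scaled atom numbers. Under attraction the critical couplings tend to a finite value $-\Gamma$. At that value one species tunnels resonantly into the well created by the other, however distant it is. A single Gaussian per species cannot describe this process.

Section II sets up the model and shows that each species is pinned at every lattice depth. Section III constructs the split solitons. Section IV treats the critical couplings, first repulsive and then attractive. Section V summarizes the results and their limits.

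## II. Formulation of the model

In the units of Ref. [10], and with $\gamma\equiv\gamma_{12}$, the equations are

$$
i\partial_t\psi_j=\left(H_j-g_j|\psi_j|^2+\gamma|\psi_{3-j}|^2\right)\psi_j,\qquad H_j=-\tfrac12\partial_x^2+V_j, \tag{2}
$$

$$
V_1=V_{01}\cos2x,\quad V_2=0,\quad g_1=|\gamma_1|,\quad g_2=|\gamma_2|-V_{02}\cos2x .
$$

As in that work, $\gamma_j<0$, $V_{0j}<0$ and $|V_{02}|<|\gamma_2|$. The flow is globally well posed in $H^1(\mathbb R)^2$. It conserves $N_j=\int|\psi_j|^2$ and

$$
E=E_1+E_2+\gamma I,\qquad E_j=\langle\psi_j,H_j\psi_j\rangle-\tfrac12\int g_j|\psi_j|^4,\qquad I=\int|\psi_1|^2|\psi_2|^2 .
$$

Fix $N_1,N_2>0$, and let $S$ be the set of pairs with these atom numbers. A *stable soliton* is a local minimizer of $E$ on $S$ in the $H^1$ topology. We take the center $x_j$ of a component to be the median of its density. The soliton belongs to $BB_n$ if $\Delta x=|x_1-x_2|$ differs from $n\pi$ by less than $\pi/2$.

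Below, $c$ and $C$ are positive constants independent of $n$ and $\gamma$.

### A. Stationary solutions: single-species solitons

Let $\lambda_j\le0$ be the bottom of the spectrum of $H_j$, and let $e_j(N)$ be the infimum of $E_j$ at atom number $N$. The band-edge Bloch function with an envelope of large width $R$ has energy at most $\lambda_jN+CR^{-2}-cR^{-1}$. Hence

$$
e_j(N)<\lambda_jN. \tag{3}
$$

The quartic term therefore stays away from zero along minimizing sequences, and rescaling these sequences shows that $e_j(N)/N$ is strictly decreasing. By concentration-compactness [11], every minimizing sequence has a subsequence that converges in $H^1$ after translations by multiples of $\pi$.

Up to a phase, a ground state is a positive solution of

$$
(H_j-\mu-g_ju^2)u=0,\qquad \mu<e_j(N)/N<\lambda_j. \tag{4}
$$

For such $\mu$, the equation $H_jf=\mu f$ has a solution equal to $e^{-\kappa x}$ times a positive $\pi$-periodic function, with $\kappa>0$. By Levinson's theorem, $u$ is asymptotic to a multiple of this solution as $x\to+\infty$, and $u,u'=O(e^{-\kappa|x|})$. We write $L_j=H_j-\mu-3g_ju^2$.

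**Lemma 1.** *Every ground state is even about a point of $\pi\mathbb Z$, and its operator $L_j$ is invertible. For all $N$ outside a countable set, the ground state is unique up to phase and lattice translations, and $dN/d\mu=2\langle u,L_j^{-1}u\rangle<0$.*

*Proof.* For the symmetry we adapt the Fourier rearrangement and phase argument of Refs. [12,13]. Write $u=\int\hat u(k)e^{ikx}dk$, and let $u^\sharp$ have Fourier transform $|\hat u|$. The two functions have the same norm and kinetic energy. Every other term of $E_j$ is a negative multiple of

$$
\int\cos(px)\,u^m\,dx=2\pi\,\mathrm{Re}\,\hat u^{*m}(p),\qquad m\in\{2,4\},\quad p\in\{0,2\},
$$

where $\hat u^{*m}$ is the $m$-fold convolution. None of these integrals decreases when $u$ is replaced by $u^\sharp$. So $u^\sharp$ is also a ground state, and each integral that occurs in $E_j$ is unchanged.

Equation (4) for $u^\sharp$ gives $(k^2/2-\mu^\sharp)|\hat u|\ge|\gamma_j|\,|\hat u|^{*3}$. Since $\hat u$ is continuous and $\hat u(0)>0$, it follows that $\hat u$ never vanishes. Thus $\hat u=|\hat u|e^{i\theta}$, with $\theta$ continuous and odd.

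Equality for $m=4$, $p=0$ forces $\sum_i\theta(k_i)=0$ whenever $k_1+\dots+k_4=0$. Hence $\theta$ is linear and $u=u^\sharp(\cdot-\xi)$. Equality in the lattice term gives $\cos2\xi=1$. From now on we take $\xi=0$, so that $\hat u>0$.

For invertibility, define measures $\nu_2$ and $\nu_4$ by

$$
-\int V_jf_1f_2\,dx=\int\prod_{i=1}^2\frac{\hat f_i(k_i)}{\hat u(k_i)}\,d\nu_2,\qquad
\int g_jf_1f_2f_3f_4\,dx=\int\prod_{i=1}^4\frac{\hat f_i(k_i)}{\hat u(k_i)}\,d\nu_4 .
$$

They are nonnegative, symmetric, and carried by the hyperplanes $\sum k_i\in\{0,\pm2\}$. Equation (4) says that their first marginals add up to $2\pi(k^2/2-\mu)\hat u^2dk$. For real odd $f$, write $\hat f=i\vartheta\hat u$ and $\vartheta_i=\vartheta(k_i)$. Expanding the squares gives

$$
\langle f,L_jf\rangle=\tfrac12\int(\vartheta_1+\vartheta_2)^2d\nu_2+\tfrac14\int(\vartheta_1+\vartheta_2+\vartheta_3+\vartheta_4)^2d\nu_4\ge0 .
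$$

If $L_jf=0$, then $f$ decays exponentially and $\vartheta$ is continuous. The hyperplane $\sum k_i=0$ forces $\vartheta$ to be linear, and the lattice hyperplanes then force $\vartheta=0$. The essential spectrum starts at $\lambda_j-\mu>0$, so $L_j$ is positive definite on odd functions.

The eigenfunctions below the essential spectrum alternate in parity, and $\langle u,L_ju\rangle<0$. Therefore $L_j$ has exactly one negative eigenvalue and no kernel.

Next, suppose that $u\ne v$ are positive even decaying solutions with the same $\mu<\lambda_j$, and that both linearized operators are positive on odd functions. Then $u-v$ is an even zero mode of

$$
T=H_j-\mu-g_j(u^2+uv+v^2)\ \ge\ \tfrac12\big(L_j[u]+L_j[v]\big).
$$

Since $\langle u,Tu\rangle<0$, zero is at least the third eigenvalue of $T$. The second eigenvalue, whose eigenfunction is odd, is then negative. This contradicts the inequality, so there is at most one such solution for each $\mu$.

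By the implicit function theorem, these solutions depend analytically on $\mu$ in an open set, and $dN/d\mu=2\langle u,L_j^{-1}u\rangle$. An analytic function of one variable has only countably many critical values.

The function $e_j(N)$ is concave, being an infimum of concave quadratics in $N$. It is therefore differentiable outside a countable set. Where it is differentiable, every ground state has $\mu=e_j'(N)$, which gives uniqueness.

Finally, minimality gives $L_j\ge0$ on $u^\perp$. As $L_j$ has a negative direction, this excludes $\langle u,L_j^{-1}u\rangle>0$. ∎

We call the atom numbers outside this countable set *regular*. For them, $L_j$ is coercive on $u^\perp$. In what follows $e_j=e_j(N_j)$ and $e=e_1+e_2$. The symbol $u_j$ denotes a positive even ground state, with chemical potential $\mu_j$ and decay rate $\kappa_j$.

## III. Split BB solitons and their stability

We first show that stability alone localizes each component, uniformly in $\gamma$.

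**Lemma 2.** *For every real $\gamma$, the components $\phi_j$ of a stable soliton are positive up to constant phases, and for all $R>0$,*

$$
\int_{|x-x_j|>R}\phi_j^4\le\frac C{R^2},\qquad \int_{|x-x_j|>R}\phi_j^2\le\frac C{\sqrt R},\qquad \int\phi_j^4\ge c. \tag{5}
$$

*Proof.* The stationary equations are $D_j\phi_j=0$, where

$$
D_j=H_j-\tilde\mu_j-g_j|\phi_j|^2+\gamma|\phi_{3-j}|^2 .
$$

The decaying solutions of this real linear equation form a one-dimensional space, so $\phi_j$ can be taken real. Stability implies $D_j-2g_j\phi_j^2\ge0$ on $\phi_j^\perp$. If $\phi_j$ changed sign, this form would be negative on the plane spanned by its positive and negative parts, which is impossible. So we may take $\phi_j>0$. It follows that $D_j\ge0$ and $\tilde\mu_j\le\lambda_j\le0$.

For variations $h\phi_j$, the stability condition reads

$$
\int\phi_j^2h'^2\ge4\int g_j\phi_j^4h^2\qquad\text{whenever }\int\phi_j^2h=0 .
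$$

Let $h_0$ be $(x-x_j)/R$ truncated at $\pm1$. Because $x_j$ is the median, the average $\bar h_0$ with weight $\phi_j^2$ satisfies $|\bar h_0|\le1/2$. Taking $h=h_0-\bar h_0$ gives the first bound. The Cauchy-Schwarz inequality on dyadic intervals gives the second. Half of the atoms therefore lie in an interval of fixed length, which gives the third. ∎

We shall also use the identity $\langle\phi_j,D_j\phi_j\rangle=0$, that is,

$$
\tfrac12\|\phi_j'\|_2^2+|\tilde\mu_j|N_j+\gamma I=\int\left(g_j\phi_j^4-V_j\phi_j^2\right). \tag{6}
$$

**Theorem 1.** *For all admissible lattice depths and all $N_1,N_2>0$, there are $\gamma_0>0$ and $n_*<\infty$ such that $BB_n$ contains a stable soliton*

*(a) for every $n\ge0$, if $|\gamma|\le\gamma_0$;*

*(b) for every $\gamma\ge0$, if $n\ge n_*$.*

*For each such $n$ and $\gamma$, the solitons constructed form a compact, orbitally stable set. It is surrounded by an energy barrier whose height is bounded below independently of $n$ and $\gamma$.*

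*Proof.* Let $K_j$ be the compact set of ground states centered at $0$, with all their phases. Choose $\rho>0$ so that distinct lattice translates of $K_j$ are more than $2\rho$ apart in $H^1$, and so that functions within $\rho$ of $K_j$ have their medians in $(-\pi/4,\pi/4)$.

Fix a sufficiently small $\delta\ll\rho$. By compactness and Lemma 1, there is $\beta\in(0,\delta]$ such that, at atom number $N_j$,

$$
E_j(\psi)<e_j+\beta\ \Longrightarrow\ \psi\text{ is within }\delta\text{ of a lattice translate of }K_j. \tag{7}
$$

Let $\mathcal U_n\subset S$ consist of the pairs with $\psi_1$ within $\rho$ of $K_1$ and $\psi_2(\cdot+n\pi)$ within $\rho$ of $K_2$. Choose $\gamma_0\le1$ so that $\gamma_0I\le\beta/3$ on every $\mathcal U_n$. We claim that $\mathcal E=\inf_{\mathcal U_n}E$ is attained in the interior whenever

$$
\gamma\ge-\gamma_0,\qquad \mathcal E\le e+\beta/3. \tag{8}
$$

A minimizing sequence eventually satisfies $E_1+E_2<e+\beta$ and $\gamma I<\beta$. By (7), its components lie within $\delta$ of the prescribed translates of $K_j$. So do the components of a weak limit $\psi$.

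Let $m_j=N_j-\|\psi_j\|_2^2$. The difference between the sequence and its limit has $H^1$ norm $O(\delta)$. The Brezis-Lieb decomposition [14] therefore gives

$$
\mathcal E\ge E(\psi)+\sum_j(\lambda_j-C\delta^2)m_j .
$$

Here $C$ is independent of $\gamma$, because a positive interaction term can be dropped.

Now multiply $\psi_j$ by $\sqrt{1+\sigma_j}$, where $\sigma_j=m_j/(N_j-m_j)$. The new pair lies in $\mathcal U_n$. Its single-species energies are at most $(1+\sigma_j)E_j(\psi_j)$, and $E_j(\psi_j)\le e_j+C\delta$. Its interaction energy rises by at most $C\beta(m_1+m_2)$. Thus

$$
\mathcal E\le E(\psi)+\sum_j(e_j/N_j+C\delta)m_j .
$$

By (3), these two inequalities force $m_1=m_2=0$ when $\delta$ is small. The sequence then converges in $L^2$, and convergence of the energies gives convergence in $H^1$. This proves the claim.

On the boundary of $\mathcal U_n$ we have $E\ge e+2\beta/3$, so the barrier is at least $\beta/3$. Compactness of minimizing sequences and the conservation laws give orbital stability by the Cazenave-Lions argument [15].

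It remains to check (8). For (a), use the pair $(u_1,u_2(\cdot-n\pi))$.

For (b), write $n\pi=\ell_1+\ell_2$ with $\kappa_1\ell_1=\kappa_2\ell_2$. Cut off $u_1$ smoothly on $[\ell_1-1,\ell_1]$, cut off $u_2(\cdot-n\pi)$ on $[\ell_1,\ell_1+1]$, and restore the norms. The resulting pair has $I=0$. Consequently, for every $\gamma$,

$$
\mathcal E\le e+C\exp\left(-\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2}\,n\pi\right), \tag{9}
$$

and (8) holds for large $n$. ∎

## IV. Critical values of the interspecies interaction

### A. Repulsive interaction

By Theorem 1(b), repulsion destroys only finitely many families. In shallow lattices they can be counted.

**Theorem 2.** *Let $V_{0j}=\epsilon v_j$, with $v_j<0$, $\gamma_j$ and $N_j$ fixed, and define $n_\epsilon$ by (1). There is a constant $C$ such that, for all small $\epsilon$:*

*(a) if $n\ge n_\epsilon+C$, then $BB_n$ contains a stable soliton for every $\gamma\ge0$;*

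*(b) if $n\le n_\epsilon-C$, then $BB_n$ contains no stable soliton once $\gamma$ is large enough.*

*Proof of (a).* Write $E_j=E_j^0+\epsilon W_j$. The ground states of $E_j^0$, of energy $e_j^0$, are the translates and phase rotations of

$$
Q_j=k_j|\gamma_j|^{-1/2}\operatorname{sech}k_jx,\qquad k_j=|\gamma_j|N_j/2 .
$$

Since $\hat Q_j>0$, we have $W_j(Q_j(\cdot-\xi))=-c_j\cos2\xi$ with $c_j>0$.

Any state with $E_j\le e_j^0+O(\epsilon)$ is within $o(1)$ of some $e^{i\theta}Q_j(\cdot-\xi)$. It therefore satisfies

$$
E_j\ge e_j^0-\epsilon c_j\cos2\xi-o(\epsilon).
$$

It follows that $e_j=e_j^0-\epsilon c_j+o(\epsilon)$. It also follows that (7) holds with $\beta=c\epsilon$ and

$$
K_j=\{e^{i\theta}Q_j(\cdot-\xi):\ \theta\in\mathbb R,\ |\xi|\le\pi/8\}.
$$

The proof of Theorem 1 now applies with $\rho$ and $\delta$ independent of $\epsilon$. Cutting off the functions $Q_j$ gives (9) with $k_j$ in place of $\kappa_j$, plus an error $o(\epsilon)$. Hence (8) holds for $n\ge n_\epsilon+C$.

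*Proof of (b).* For $\gamma\ge0$, Eq. (6) and the inequality $\int\phi_j^4\le C\|\phi_j'\|_2$ bound $\|\phi_j\|_{H^1}$, $\tilde\mu_j$ and $\gamma I$, uniformly in $\gamma$ and $\epsilon$. Define

$$
P=\sum_j\left(\tfrac12\phi_j'^2+\tilde\mu_j\phi_j^2+\tfrac12|\gamma_j|\phi_j^4\right)-\gamma\phi_1^2\phi_2^2 .
$$

This function vanishes at infinity, and the stationary equations give

$$
P'=\epsilon\cos2x\,\left[v_1(\phi_1^2)'+\tfrac12v_2(\phi_2^4)'\right].
$$

Thus $|P|\le C\epsilon$ everywhere.

Fix $\epsilon$ and $n$, and suppose that $BB_n$ contains stable solitons along a sequence $\gamma\to\infty$. After lattice translations, a subsequence converges locally uniformly to a pair $(f_1,f_2)$ with $f_1f_2=0$. We may assume that $x_j$ and $\tilde\mu_j$ converge too. By (5) and the $H^1$ bound, $f_j$ has atom number $N_j$. Its maximum $F_j$ lies in $[c,C]$ and is attained within distance $C$ of $\lim x_j$.

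On compact subsets of $\{f_1>0\}$ we have $\phi_2''\ge c'\gamma\phi_2$, with $c'>0$ depending on the subset. By comparison, $\phi_2$ and $\phi_2'$ are locally exponentially small in $\sqrt\gamma$ there, and $\phi_1$ converges in $C^2$. The same holds with the species exchanged. Passing to the limit in $P$, and eliminating $\tilde\mu_j$ at the maximum, we obtain

$$
f_j'^2\le|\gamma_j|f_j^2(F_j^2-f_j^2)+C\epsilon\qquad\text{on }\{f_j>0\}. \tag{10}
$$

Consider the interval of positivity that contains the maximum. Equation (10) and the inequality $1-(1+z)^{-1/2}\le z^{1/4}$ give

$$
N_j\ge2\int_0^{F_j}\frac{f^2\,df}{\sqrt{|\gamma_j|f^2(F_j^2-f^2)+C\epsilon}}\ge\frac{2F_j}{\sqrt{|\gamma_j|}}-C\epsilon^{1/4}.
$$

Hence $\sqrt{|\gamma_j|}\,F_j\le k_j+C\epsilon^{1/4}$. By (10) again, the distance from the maximum to either end of the interval is at least

$$
\int_0^{F_j}\frac{df}{\sqrt{|\gamma_j|F_j^2f^2+C\epsilon}}\ge\frac1{2k_j}\ln\frac1\epsilon-C .
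$$

The intervals of the two species are disjoint. Adding the two distances gives $n\ge n_\epsilon-C$, and enlarging $C$ proves (b). ∎

### B. Attractive interaction

Let $N_1$ and $N_2$ be regular, and let $\gamma\le0$. We call a soliton *bound* if $E\le e$. Along a branch of solitons $dE/d\gamma=I>0$, so every state continued from an uncoupled pair of ground states toward negative $\gamma$ is bound. Define

$$
\gamma_{\rm cr}^{(n)}=\inf\{\gamma\le0:\ BB_n\text{ contains a bound stable soliton}\}.
$$

The relevant thresholds are

$$
\Gamma_j=\min_{f\ne0}\frac{\langle f,(H_j-\mu_j)f\rangle}{\int u_{3-j}^2f^2}>0,\qquad \Gamma=\min(\Gamma_1,\Gamma_2).
$$

Label the species $a$ and $b$ so that $\Gamma=\Gamma_b$. The minimizer $w$ can be taken positive and even, with

$$
(H_b-\mu_b-\Gamma u_a^2)w=0,\qquad \|w\|_2=1 .
$$

At $\gamma=-\Gamma$, the well formed by species $a$ thus has a level exactly at the chemical potential of species $b$.

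By symmetry, we place species $a$ at $0$ and species $b$ at $n\pi$. Put $U=u_b(\cdot-n\pi)$ and $\Phi_n=(u_a,U)$. By regularity, there are unique functions $y,z$ and numbers $\alpha_a,\alpha_b$ such that

$$
\begin{aligned}
L_ay&=\alpha_au_a+\Gamma w^2u_a, &\quad \langle u_a,y\rangle&=0,\\
L_bz&=\alpha_bu_b, & 2\langle u_b,z\rangle&=-1 .
\end{aligned} \tag{11}
$$

In particular $\alpha_b=|d\mu_b/dN_b|$. Define the positive quantities

$$
A=\int u_a^2w^2,\qquad B=\int g_bw^4+2\langle y,L_ay\rangle+\alpha_b,
$$

$$
J_n=\Gamma\int u_a^2wU=\int g_bwU^3,\qquad s_n=\frac3A\left(\frac{BJ_n^2}4\right)^{1/3}.
$$

Both expressions for the tunneling amplitude $J_n$ equal $\langle w,(H_b-\mu_b)U\rangle$.

The function $e^{\kappa_bx}w(x)$ is bounded, and as $x\to+\infty$ it approaches a positive $\pi$-periodic function $p(x)$. Dominated convergence gives

$$
J_n\sim Je^{-\kappa_bn\pi},\qquad J=\int g_b\,p\,e^{-\kappa_bx}u_b^3\,dx>0. \tag{12}
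$$

**Theorem 3.** *Let $N_1$ and $N_2$ be regular.*

*(a) The critical couplings satisfy $\gamma_{\rm cr}^{(n)}\to-\Gamma$ as $n\to\infty$.*

*(b) Suppose that $\Gamma_1\ne\Gamma_2$. Fix $0<\kappa<\min(\kappa_1,\kappa_2)$ and put $\eta=e^{-\kappa n\pi}$. For large $n$, the family $BB_n$ contains a bound stable soliton, which is also orbitally stable, whenever*

$$
-\Gamma+s_n+C\eta\le\gamma\le0 .
$$

*It contains no bound stable soliton when $\gamma\le-\Gamma+s_n-C\eta$.*

*(c) If in addition $\kappa_b<\tfrac32\kappa_a$, then*

$$
\gamma_{\rm cr}^{(n)}=-\Gamma+\frac3A\left(\frac{BJ^2}4\right)^{1/3}e^{-2\kappa_bn\pi/3}\,\big(1+o(1)\big). \tag{13}
$$

*Proof.* **Step 1: all bound stable solitons approach $\Phi_n$.** Take any sequence of them with $n\to\infty$, and let $M=\int(\phi_1^4+\phi_2^4)$. By (5), $M\ge c$. Splitting the line midway between the centers and using (5) again gives $I\le C\sqrt M/n$.

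Test $D_{3-j}\ge0$ with $\phi_j$, sum over $j$, and use (6). This yields

$$
|\gamma|M\le C(1+M+|\gamma|I),
$$

so $\gamma$ is bounded along the sequence. The condition $E\le e$ then bounds the $H^1$ norms. Hence $I\to0$ and $E_j\to e_j$.

By compactness and uniqueness of the ground states, $\|\phi-\Phi_n\|_{H^1}\to0$ after a lattice translation and possibly a reflection. Equation (6) gives $\tilde\mu_j\to\mu_j$. Finally,

$$
0\le\langle w,D_bw\rangle=(\gamma+\Gamma)A+o(1),
$$

so $\liminf\gamma\ge-\Gamma$.

**Step 2: existence away from the threshold.** Consider the Hessian of $E-\sum_j\mu_jN_j$ at $\Phi_n$ on real functions. Insert a partition of unity $\chi_0^2+\chi_1^2=1$ that varies only on $[n\pi/3,2n\pi/3]$, with derivatives $O(1/n)$. Up to an error $o(1)\|f\|_{H^1}^2$, half the Hessian becomes a sum of translates of the four forms

$$
L_a,\qquad L_b,\qquad H_a-\mu_a+\gamma u_b^2,\qquad H_b-\mu_b+\gamma u_a^2. \tag{14}
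$$

The first two are coercive on the tangent spaces of the constraints. The last two are coercive when $|\gamma|<\Gamma_a$ and $|\gamma|<\Gamma_b$, respectively.

For any fixed $s_0>0$ and large $n$, the constrained Hessian is therefore uniformly coercive for $-\Gamma+s_0\le\gamma\le0$. The constrained gradient at $\Phi_n$ tends to zero. So there is a strict real local minimizer within $o(1)$ of $\Phi_n$, and its energy is at most $E(\Phi_n)\le e$.

This minimizer is positive by the argument of Lemma 2. Since $E(|\psi_1|,|\psi_2|)\le E(\psi_1,\psi_2)$, it is also a local minimizer among complex functions. For any nearby minimizing sequence, the moduli converge to it by coercivity. A subsequence then converges in $H^1$ to a phase rotation of it, and orbital stability follows as in Ref. [15]. Steps 1 and 2 prove (a).

**Step 3: reduction near the threshold.** Now let $\Gamma_a>\Gamma$, and put $s=\gamma+\Gamma$. At $s=0$ the only degenerate direction in (14) is $w$. We therefore add the constraint

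$$
\langle w,\phi_b-U\rangle=q .
$$

For $|q|$ and $|s|$ below a constant independent of $n$, the energy has a unique constrained critical point in a fixed real neighborhood of $\Phi_n$. This point is a minimizer with uniformly coercive Hessian. It solves

$$
D_a\phi_a=0,\qquad D_b\phi_b=G\,w, \tag{15}
$$

where $G=G(q,s)$ is a Lagrange multiplier. Its energy $\mathcal F(q,s)$ satisfies $\partial_q\mathcal F=2G$. Real local minimizers of $E$ near $\Phi_n$ correspond exactly to local minimizers of $\mathcal F(\cdot,s)$.

Equations (15) and the three constraints are polynomial in the unknowns $(\phi,\tilde\mu,G)$, and their linearization has a uniformly bounded inverse. The solution is therefore analytic in complex $q$ on a fixed disk. It differs from any nearby approximate solution by at most $C$ times the residual. We use

$$
\phi_a=u_a+q^2y,\qquad \phi_b=U+qw+q^2z(\cdot-n\pi),\qquad \tilde\mu_j=\mu_j+\alpha_jq^2,\qquad G=0 .
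$$

Products of profiles centered at different sites are $O(\eta)$, and (11) cancels the terms of order $q^2$. The residual in the equations and constraints is thus $O(\eta+|sq|+|q|^3)$. Using $\Gamma\int u_ayw^2=\langle y,L_ay\rangle$, direct substitution gives

$$
\langle w,D_b\phi_b\rangle=-J_n+Asq-Bq^3+O\big(\eta|s|+\eta|q|+|s||q|^3+|q|^5\big).
$$

For the exact solution, the left side equals $G$. By the equation for $w$, its derivative with respect to $(\phi,\tilde\mu)$ is $O(\eta+|s|+|q|)$ between the approximate and exact solutions. Multiplying this bound by the residual, and setting $r=|q|+|s|^{1/2}+\eta^{1/2}$, we obtain

$$
G=-J_n+Asq-Bq^3+O\big(r(\eta+r^3)\big). \tag{16}
$$

Cauchy's estimate on a disk of radius $r$ then gives

$$
\partial_qG=As-3Bq^2+O(\eta+r^3). \tag{17}
$$

For $s\ge0$, put $\tau(s)=\sqrt{As/(3B)}$. The cubic $Asq-Bq^3$ increases on $[-\tau,\tau]$ from $-c_0s^{3/2}$ to $c_0s^{3/2}$, where $c_0=\tfrac{2A}3\sqrt{A/(3B)}$. By the definition of $s_n$,

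$$
c_0s_n^{3/2}=J_n=O(\eta).
$$

**Step 4: existence near the threshold.** Let $s_n+C\eta\le s\le s_0$. By (16),

$$
G(\pm\tau,s)=c_0\big(\pm s^{3/2}-s_n^{3/2}\big)+O\big(\sqrt s\,(\eta+s^{3/2})\big).
$$

We have $s^{3/2}-s_n^{3/2}\ge\sqrt s\,(s-s_n)$. If $s\le2s_n$, then $s^{3/2}=O(\eta)$. Otherwise $s-s_n\ge s/2$. In both cases the main term dominates when $C$ is large and $s_0$ is small, so

$$
G(-\tau,s)<0<G(\tau,s).
$$

The minimum of $\mathcal F$ over $[-\tau,\tau]$ is therefore interior, and it is isolated by analyticity. Its value is at most $\mathcal F(0,s)\le E(\Phi_n)\le e$. Stability against complex perturbations and orbital stability follow as in Step 2. That step also covers $s\ge s_0$.

**Step 5: nonexistence.** Suppose that the last assertion of (b) fails for every $C$. Then there is a sequence of bound stable solitons with $n\to\infty$ and $(s_n-s)/\eta\to\infty$. By Step 1, $s\to0$ and $q\to0$. Thus Step 3 applies, with $G=0$ and $\partial_qG\ge0$.

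Equation (17) and $s\le s_n$ give $r^2\le C(s_n+\eta)$, so $r^3=O(\eta)$. Applying (17) again,

$$
3Bq^2\le As',\qquad s'=s+C\eta .
$$

Along the sequence we therefore eventually have $0\le s'\le s_n$, $\eta\le s_n$ and $|q|\le\tau(s')$. Equation (16) now yields

$$
c_0s_n^{3/2}\le c_0s'^{3/2}+C\eta\sqrt{s_n}.
$$

This implies $s_n-s\le C\eta$, a contradiction, and (b) is proved.

Under the hypothesis of (c) we can choose $\kappa>2\kappa_b/3$. Then $\eta=o(s_n)$, and (13) follows from (12). ∎

The hypotheses are easy to check in shallow lattices. The free operators $L_j$ are invertible on even functions and have $dN/d\mu<0$. By the implicit function theorem, any fixed $N_1,N_2$ are therefore regular for small $\epsilon$. As $\epsilon\to0$, the function $w$ tends to a multiple of $\operatorname{sech}^{\varrho}(k_ax)$, and

$$
\Gamma_b\to\tfrac12|\gamma_a|\,\varrho(\varrho+1),\qquad \varrho=\frac{|\gamma_b|N_b}{|\gamma_a|N_a}.
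$$

This is the known threshold for "wave and daughter wave" solitons without a lattice [8]. For example, if $\gamma_1=\gamma_2$ and $N_2<N_1$, then $b=2$, $\Gamma_2<\Gamma_1$ and $\kappa_2<\kappa_1$. Equation (13) then holds for all small $\epsilon>0$.

Where (13) holds, it proves for large $n$ the ordering $\gamma_{\rm cr}^{(n)}>\gamma_{\rm cr}^{(n+1)}$, which Ref. [10] used to explain the single jump. The finite limit, however, is absent from the Gaussian approximation. There the interaction energy tends to zero with separation at any fixed $\gamma$, so sufficiently distant local minima persist for any given attraction.

## V. Conclusions

We have proved that all the overlapped and split families of Ref. [10] exist at weak coupling, for all admissible lattice depths. Under repulsion, distant components can avoid each other at an exponentially small energy cost. Only finitely many families are therefore destroyed, and Eq. (1) counts them in shallow lattices.

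Under attraction, distance protects a split soliton only up to the resonance at $\gamma_{12}=-\Gamma$. When $\Gamma_1\ne\Gamma_2$, the critical coupling approaches this value exponentially fast. A scattering-length measurement based on it would thus not require precise knowledge of the initial separation.

The nonexistence statements concern local minimizers of the energy, with $E\le e$ in the attractive case. They do not describe the dynamics after a family disappears. Theorem 3 also excludes an at most countable set of values of each $N_j$, and we do not know whether this set is empty.
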